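\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gap}{gap}

\title{A Short Proof that Relaxed Schedulers\\ Execute Greedy MIS Efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relaxed priority scheduler hands out tasks in approximately the right order. Alistarh, Brown, Kopinsky and Nadiradze proved that a scheduler with relaxation factor $k$ runs the random-order greedy algorithm for maximal independent set (MIS) in $n+\poly(k)$ expected iterations on every $n$-vertex graph.

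We give a short, self-contained proof of this theorem. It rests on one telescoping sum: for each $d$, the expected number of vertices eliminated by the vertex exactly $d$ places earlier in the order is at most one. The argument also lowers the overhead from $O(k^4\log k)$ to $O(k^2\log k)$, which is optimal for this class of schedulers up to the logarithm.
\end{abstract}

\section{Introduction}

Many sequential algorithms process tasks in priority order, although each task depends on few of the others. The greedy algorithm for maximal independent set (MIS) is a standard example. It scans the vertices of a graph in random order and accepts each vertex that has no accepted neighbor.

One way to parallelize such an algorithm is to let threads draw tasks from a \emph{relaxed scheduler}, which avoids contention by returning a task that is only close to the top. A thread that draws a vertex whose fate is still undecided puts it back. The output is unchanged, but the step is wasted. Alistarh, Brown, Kopinsky and Nadiradze~\cite{ABKN} showed that for MIS the expected number of wasted steps is polynomial in the relaxation factor $k$, whatever the graph. Their proof gives $O(k^4\log k)$. In this paper we look for a direct reason why the graph does not matter.

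\paragraph{Contribution.}
Call the first accepted neighbor of a rejected vertex its \emph{killer}, and call their distance in the order its \emph{gap}. Our key observation is that, in every graph,
\begin{quote}
\emph{the expected number of vertices with gap $d$ is at most $1$, for each $d\ge1$.}
\end{quote}
Indeed, if $q_t$ is the probability that the $t$-th vertex is accepted, then by symmetry the $t$-th vertex kills the $(t+d)$-th with probability $q_t-q_{t+1}$, and these differences telescope. A step is wasted only if the scheduler jumps over an entire gap, which is exponentially unlikely in the length of the gap. Summing over $d$ proves the theorem.

The definition of a relaxed scheduler in~\cite{ABKN} bounds the rank returned at each step, and the proof there applies this bound conditionally on the earlier steps. In that setting, the summation takes two paragraphs and gives $O(k^3)$ wasted steps (Section~\ref{sec:stepwise}). A second-moment estimate removes the conditioning, so that the theorem holds under the definition exactly as stated, now with $O(k^2\log k)$ wasted steps (Section~\ref{sec:general}). Appendix~\ref{app:lower} shows that $\Omega(k^2)$ wasted steps can occur.

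\paragraph{Related Work.}
The model, the algorithm and the theorem are from~\cite{ABKN}, whose proof is the only earlier one we know. So is the idea of charging wasted steps to the edges between rejected vertices and their killers, called \emph{hot edges} there. That proof fixes an edge of the graph and conditions on its being hot. It computes the position of the earlier endpoint by Bayes' rule, argues that the scheduler's behavior is conditionally independent of hotness, bounds that behavior with a negative binomial estimate, and finishes with Chebyshev's sum inequality. We fix a pair of \emph{positions} instead of an edge, and none of these steps is needed. In particular, we bound the scheduler separately for each order, so no question of independence arises. We use no lemma of~\cite{ABKN}.

Summing over pairs of nearby positions appears in the work of Alistarh, Koval and Nadiradze~\cite{AKN}. They treat other incremental algorithms, in which a task depends on the $i$-th task with probability $O(1/i)$, and obtain an overhead of $O(k^4\log n)$. Exposing a prefix of the order and using the symmetry of the remainder is standard for greedy MIS. It underlies the depth bounds of Blelloch, Fineman and Shun~\cite{BFS} and of Fischer and Noever~\cite{FN}, and the recent simplified analysis of recursive greedy MIS by Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM}. We do not know a reference for the telescoping identity, although it is simple enough to be folklore.

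\section{Executing Greedy MIS via Priority Schedulers}

\subsection{Modeling Relaxed Priority Schedulers}

A scheduler $Q$ holds tasks with distinct integer labels, smaller labels having higher priority. The operation $\mathsf{ApproxGetMin}$ removes and returns a task, and $\mathsf{Insert}$ puts one in. A \emph{step} is one call to $\mathsf{ApproxGetMin}$ together with the handling of its result. The contents of $Q$ ``at step $t$'' are its contents at the start of that step.

The \emph{rank} of a task is the number of tasks in $Q$ whose label is at most its own. Let $\rank(t)$ be the rank of the task returned at step $t$, or $0$ if the execution has ended. A task $u\in Q$ suffers an \emph{inversion} at each step that returns a larger label. Let $\inv(u)$ count these steps until $u$ leaves $Q$ for good.

\begin{definition}[\cite{ABKN}]\label{def:relaxed}
Let $k,\phi\ge1$. A scheduler is $(k,\phi)$-\emph{relaxed} if, on every input, it satisfies:
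\begin{enumerate}
\item \textbf{Rank bound.} $\Pr[\rank(t)\ge\ell]\le e^{-\ell/k}$ for every step $t$ and integer $\ell>1$.
\item \textbf{Fairness bound.} $\Pr[\inv(u)\ge\ell]\le e^{-\ell/\phi}$ for every task $u$ and integer $\ell\ge1$.
\end{enumerate}
It is $k$-\emph{relaxed} if it is $(k,k)$-relaxed.
\end{definition}

The probabilities are over the scheduler's coins, and the scheduler may know the whole input. By rounding up, the two bounds extend to all real $\ell>1$ and $\ell>0$, respectively. Raising $k$ only weakens the definition, so we take $k\ge2$ in asymptotic statements.

We call the scheduler \emph{stepwise} if the rank bound for each step $t$ also holds conditionally on the first $t-1$ steps. The proof of Lemma~1 in~\cite{ABKN} uses this form when it treats successive steps as trials with success probability at least $1/k$.

\subsection{Greedy Maximal Independent Set}

Fix a graph $G$ on $n$ vertices, and let $\pi$ be a uniformly random ordering of them. We name each vertex by its position in $\pi$, which is also its label, so the vertices are $1,\dots,n$. The greedy independent set $I$ contains $v$ if and only if it contains no neighbor of $v$ smaller than $v$. For $v\notin I$, the \emph{killer} $\kappa(v)$ is the smallest neighbor of $v$ in $I$, and
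\[
\gap(v)=v-\kappa(v)\ge1 .
\]
These notions depend only on $G$ and $\pi$. Algorithm~\ref{alg:mis} is the relaxed MIS algorithm of~\cite{ABKN}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Greedy MIS with a relaxed scheduler}\label{alg:mis}
Put $1,\dots,n$ into $Q$ and mark them all \emph{live}\;
\While{$Q$ is not empty}{
  $w\gets Q.\mathsf{ApproxGetMin}()$\;
  \uIf{$w$ is dead}{discard $w$\;}
  \uElseIf{$w$ has a live neighbor $w'<w$ in $Q$}{$Q.\mathsf{Insert}(w)$ \tcp*{the step fails}}
  \Else{output $w$ and mark its neighbors \emph{dead}\;}
}
\end{algorithm}

Every step that does not fail removes one vertex for good. The number of iterations is therefore $n+F$, where $F$ is the number of failed steps. Each failed step is an inversion for some vertex, so $F$ is finite almost surely.

\section{Analysis}

We prove two forms of the bound $n+\poly(k)$ of~\cite[Theorem~2]{ABKN}. Both hold for every graph, with the expectation taken over $\pi$ and the scheduler's coins. The first has the shorter proof, and the second assumes nothing beyond Definition~\ref{def:relaxed}.

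\begin{theorem}\label{thm:stepwise}
With a stepwise $(k,\phi)$-relaxed scheduler, the expected number of iterations of Algorithm~\ref{alg:mis} is at most $n+4k^3+4\phi^2$.
\end{theorem}

\begin{theorem}\label{thm:general}
With any $k$-relaxed scheduler, the expected number of iterations of Algorithm~\ref{alg:mis} is $n+O(k^2\log k)$.
\end{theorem}

Both follow from two lemmas. The first concerns only the random order.

\begin{lemma}\label{lem:gap}
For every $d\ge1$, the expected number of vertices with gap $d$ is at most $1$. More generally, given the first $s$ entries of $\pi$, the expected number of vertices with gap $d$ and killer larger than $s$ is at most $1$.
\end{lemma}

\begin{proof}
Say that a vertex $v\ge t$ is \emph{free at $t$} if it has no neighbor in $I\cap\{1,\dots,t-1\}$. This set is determined by the first $t-1$ entries of $\pi$, and given those entries, each later entry has the same distribution. So the probability $q_t$ that $v$ is free at $t$ is the same for all $v\ge t$.

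The vertex $t+d$ has killer $t$ exactly when it is free at $t$ but not at $t+1$, which has probability $q_t-q_{t+1}$. The expected number of vertices with gap $d$ is thus
\[
\sum_{t=1}^{n-d}(q_t-q_{t+1})\le q_1=1 .
\]
For the second statement, condition on the first $s$ entries throughout and start the sum at $t=s+1$.
\end{proof}

The second lemma is deterministic. It says that a step can fail only by jumping over a gap.

\begin{lemma}\label{lem:charge}
Algorithm~\ref{alg:mis} outputs $I$. Each failed step $t$ can be charged to a vertex $v\notin I$ such that $u=\kappa(v)$ is in $Q$ at step $t$ and the returned vertex is at least $v$. The step is then an inversion for $u$, and if $u$ has rank $r$ at that step,
\begin{equation}\label{eq:jump}
\rank(t)\ge r+\gap(v)-\inv(u).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all vertices output so far lie in $I$. Then no vertex of $I$ is dead, so each one either has been output or is live in $Q$. Outputting $\kappa(v)$ marks $v$ dead, and therefore
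\begin{equation}\label{eq:live}
\text{if $v\notin I$ is live, then $\kappa(v)$ is live and in $Q$.}
\end{equation}
By~\eqref{eq:live}, the next step cannot output a vertex outside $I$. By induction, \eqref{eq:live} holds throughout and the final output is $I$.

If the step returning $w$ fails, then $w$ and some $w'<w$ are live and adjacent. At least one of them is outside $I$. Call it $v$, taking $v=w$ if both are, and charge the step to $v$. Then $u<v\le w$, and $u$ is in $Q$ by~\eqref{eq:live}. Each of the vertices $u+1,\dots,v$ that has already left $Q$ caused an inversion for $u$ when it left. So at least $\gap(v)-\inv(u)$ of them remain, which gives~\eqref{eq:jump}.
\end{proof}

Let $c(v)$ be the number of steps charged to $v$. By Lemma~\ref{lem:charge}, $F=\sum_{v\notin I}c(v)$ and $c(v)\le\inv(\kappa(v))$.

\subsection{Stepwise Schedulers}\label{sec:stepwise}

\begin{proof}[Proof of Theorem~\ref{thm:stepwise}]
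Fix $\pi$ and a vertex $v$ with killer $u$ and gap $d$. Let $B$ be the number of steps at which $u$ is in $Q$ and the returned rank exceeds the rank of $u$ by at least $d/2$. If $\inv(u)\le d/2$, then by~\eqref{eq:jump} every step charged to $v$ is counted by $B$. Hence
\[
c(v)\le\inv(u)\,\mathbf 1\{\inv(u)>d/2\}+B .
\]
By fairness, the first term has expectation at most $\frac d2e^{-d/(2\phi)}+\int_{d/2}^\infty e^{-y/\phi}\,dy=(\frac d2+\phi)e^{-d/(2\phi)}$.

Whatever has happened so far, the next step returns the top of $Q$ with probability at least $1-e^{-2/k}\ge1/(2k)$. Such a step cannot fail, so it either removes $u$ or lowers its rank. The rank of $u$ never rises, so $u$ spends at most $2k$ steps at each rank $r$ in expectation. By the rank bound,
\begin{equation}\label{eq:B}
\E[B\mid\pi]\le\sum_{r\ge1}2k\,e^{-(r+d/2)/k}\le2k^2e^{-d/(2k)} .
\end{equation}
Thus $\E[c(v)\mid\pi]\le f(d)$, where $f(d)=(\frac d2+\phi)e^{-d/(2\phi)}+2k^2e^{-d/(2k)}$ is decreasing in $d$. Sum over $v$, average over $\pi$, and apply Lemma~\ref{lem:gap}:
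\[
\E[F]\le\sum_{d\ge1}f(d)\le\int_0^\infty f(y)\,dy=4\phi^2+4k^3 . \qedhere
\]
\end{proof}

\paragraph{Fairness can be dropped.}
For $d=2$, the variable $B$ counts the inversions of $u$, and the proof of~\eqref{eq:B} applies from any point of the execution. So at most $2k^2$ further inversions are ever expected. By Markov's inequality, each further batch of $b=\lceil4k^2\rceil$ inversions occurs with conditional probability at most $1/2$, whence $\Pr[\inv(u)\ge y]\le2\cdot2^{-y/b}$. This is the fairness bound with $\phi=O(k^2)$, up to a factor $2$ that only doubles the term $4\phi^2$. The stepwise rank bound alone therefore gives $\E[F]=O(k^4)$. In particular, for stepwise schedulers it does not matter whether a re-insertion resets the inversion count in Definition~\ref{def:relaxed}.

\subsection{The General Case}\label{sec:general}

We may now apply the rank bound only at fixed times. The time at which the scheduler reaches a vertex is random, because failed steps delay it. We deal with this by looking at the first $T$ failed steps, during which the delay is less than $T$.

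\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an integer $T\ge k$ and let $x=\lceil8k\ln T\rceil$. Call $v\notin I$ \emph{short} if $\gap(v)\le x$, and \emph{long} otherwise. Let $Y=\sum_{v\text{ short}}\inv(\kappa(v))$. If $F\ge T$, then either one of the first $T$ failed steps is charged to a long vertex, or $Y\ge T$. We bound the two probabilities in turn.

\begin{claim}
The probability that one of the first $T$ failed steps is charged to a long vertex is at most $6/T^2$.
\end{claim}

Fix $\pi$ and a vertex $v$ with killer $u$ and gap $d$. Suppose that $\inv(u)\le d/2$, and that step $t$ is among the first $T$ failed steps and is charged to $v$. Put $j=v-t$. Before step $t$, at most $u-1+\inv(u)$ vertices have left $Q$ and fewer than $T$ steps have failed. So $t<u+d/2+T$, that is, $j>d/2-T$. Also, $\rank(t)\ge1+d/2$ by~\eqref{eq:jump}, and $\rank(t)\ge1+j$ because at most $t-1$ of the vertices $1,\dots,v$ have left $Q$.

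Take a union bound over the event $\inv(u)>d/2$ and the fixed times $t=v-j$. Given $\pi$, one of the first $T$ failed steps is charged to $v$ with probability at most
\[
e^{-d/(2k)}+\sum_{j>d/2-T}e^{-(1+\max\{d/2,\,j\})/k}\le(1+T+k)\,e^{-d/(2k)}\le3T e^{-d/(2k)} .
\]
By Lemma~\ref{lem:gap}, the total over long vertices is at most $\sum_{d>x}3Te^{-d/(2k)}\le6kTe^{-x/(2k)}\le6/T^2$.

\begin{claim}
$\Pr[Y\ge T]\le10k^2x^2/T^2$.
\end{claim}

Let $N$ be the number of short vertices, so that $\E[N]\le x$ by Lemma~\ref{lem:gap}. Whether $v$ is short is determined by the first $v$ entries of $\pi$. Given these entries, the expected number of short vertices after $v$ is at most $2x$: those with killer at most $v$ lie among $v+1,\dots,v+x$, and Lemma~\ref{lem:gap} with $s=v$ bounds the rest by $x$. Hence $\E[N^2]\le x+2\cdot x\cdot2x\le5x^2$.

Fairness gives $\E[\inv(u)^2\mid\pi]\le\int_0^\infty2ye^{-y/k}\,dy=2k^2$ for every $u$, so $\E[Y^2\mid\pi]\le2k^2N^2$ by the Cauchy--Schwarz inequality. Thus $\E[Y^2]\le10k^2x^2$, and Markov's inequality proves the claim.

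\medskip
Together, the claims give $\Pr[F\ge T]=O(k^4\ln^2T/T^2)$ for all $T\ge k$. With $T_0=\lceil k^2\ln k\rceil\ge k$,
\[
\E[F]\le T_0+\sum_{T>T_0}\Pr[F\ge T]=T_0+O\!\left(\frac{k^4\ln^2T_0}{T_0}\right)=O(k^2\log k). \qedhere
\]
\end{proof}

As in~\cite{ABKN}, the bounds carry over to greedy maximal matching by passing to the line graph.

\section{Future Work}

A factor of $\log k$ separates Theorem~\ref{thm:general} from the lower bound of Appendix~\ref{app:lower}. That lower bound shows that the $\Theta(k)$ overhead conjectured in~\cite{ABKN} cannot hold for every scheduler allowed by Definition~\ref{def:relaxed}. It uses a scheduler that retries a failed vertex on purpose, and it leaves the conjecture open for natural schedulers, such as the one that picks uniformly among the top $k$ tasks. Our analysis, like that of~\cite{ABKN}, is sequential. Since Lemma~\ref{lem:gap} does not involve the scheduler, it may also be useful in asynchronous models.

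\appendix
\section{A Quadratic Lower Bound}\label{app:lower}

This appendix is not needed for the theorems above.

\begin{proposition}
For every $k\ge6$ there are a $k$-relaxed scheduler and a graph for which $\E[F]=\Omega(k^2)$.
\end{proposition}

\begin{proof}
Let $b=\lfloor k/3\rfloor$, and let $G$ be a perfect matching on $n$ vertices, where $n$ is a large multiple of $2b$. The scheduler tosses one fair coin. On heads, it always returns the top of $Q$. On tails, it cuts the labels into consecutive blocks of size $b$ and empties the blocks in order. Within a block, it returns the labels in decreasing order until the block is empty or some label is re-inserted. In the latter case it returns that label $b$ more times, and then returns the remaining labels of the block in increasing order.

On heads, all ranks are $1$ and there are no inversions. On tails, all ranks are at most $b$ and each vertex suffers at most $2b$ inversions. Since $e^{-2b/k}\ge e^{-2/3}>1/2$, the scheduler is $k$-relaxed.

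On tails, every block that contains an edge produces at least $b$ failed steps. By inclusion--exclusion, a given block contains an edge with probability $\binom b2/(n-1)-O(b^4/n^2)$. There are $n/b$ blocks, so $\E[F]\ge b(b-1)/4-o(1)$ as $n\to\infty$.
\end{proof}

\end{document}
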